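\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mat}{\mathfrak{m}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\init}{in}

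\begin{document}
\title[Positivity in $q$-rook theory]{Positivity in the rook theory of the finite general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis and Morales defined $q$-hit numbers for an arbitrary board by counting matrices over a finite field with given rank and support. We assign a number of hits to every full-rank matrix and show that the $q$-hit numbers record its distribution. In particular they are nonnegative, as conjectured. For boards with the NE property and their complements, we strengthen polynomiality of the $q$-rook and $q$-hit numbers to positivity in $q-1$, and show that $q-1$ cannot be replaced by $q-a$ for any $a<1$. We also determine which of these boards have $q$-hit numbers that are positive in $q$, prove a positivity conjecture for diagonal boards, and disprove one for $123$-avoiding permutations.
\end{abstract}

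\maketitle

\section{Introduction}

A \emph{board} $B\subseteq[n]\times[n]$ has two classical families of invariants \cite{KR}. The \emph{rook number} $r_i(B)$ counts placements of $i$ non-attacking rooks on $B$, and the \emph{hit number} $h_i(B)$ counts permutation matrices with exactly $i$ ones in $B$. Each family determines the other through
\[
\sum_{i=0}^n h_i(B)\,t^i=\sum_{i=0}^n r_i(B)\,(n-i)!\,(t-1)^i .
\]
Solving for $h_i(B)$ gives an alternating sum, and it is the interpretation by permutations that explains why this sum is nonnegative. This paper concerns the corresponding positivity questions when permutations are replaced by invertible matrices over the finite field $\Fq$.

For Ferrers boards, Garsia and Remmel \cite{GR} introduced $q$-rook and $q$-hit numbers with nonnegative coefficients, and Dworkin \cite{Dworkin} and Haglund \cite{Haglund} found statistics for the latter. Haglund also related both to matrices over $\Fq$. For a general board, let $\mat_r(B,q)$ be the number of matrices of rank $r$ over $\Fq$ supported on $B$, and put $M_r(B,q)=\mat_r(B,q)/(q-1)^r$. This is a $q$-analogue of the rook number \cite{LLMPSZ}, although it need not be a polynomial in $q$ \cite{Stembridge}. Lewis and Morales \cite{LM} defined the \emph{$q$-hit numbers} of $B$ by
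\[
\sum_{i=0}^n H_i(B,q)\,t^i=q^{\binom n2}\sum_{r=0}^n M_r(B,q)\,[n-r]!_q\prod_{k=0}^{r-1}(tq^{-k}-1).
\]
They proved a reciprocity relating $B$ to its complement $\overline B$. They also proved that $M_r(\overline B,q)$, $H_r(B,q)$ and $H_r(\overline B,q)$ lie in $\ZZ[q]$ when $B$ has the \emph{NE property}, as the diagram $I_w$ of every permutation $w$ does (see Section~\ref{sec:background}).

The main problem left in \cite{LM} is to find a set counted by $H_i(B,q)$ \cite[Ques.~6.1]{LM}. Even the inequality $H_i(B,q)\ge0$ was only conjectured \cite[Conj.~6.3]{LM}. The closest result we know for general boards is due to Chen and Selover \cite{CS}, who studied these numbers modulo small powers of $q-1$ and showed that the coefficient of $q-1$ is nonnegative. In the first part of this paper we solve the problem for all boards, square or rectangular (Theorem~\ref{thm:partition}).

\begin{theorem*}
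Let $B\subseteq[m]\times[n]$ with $m\le n$. An explicit row reduction assigns to each $m\times n$ matrix $A$ of rank $m$ over $\Fq$ an integer $\hit_B(A)$, extending the number of hits of a rook placement, such that
\[
(q-1)^mH_i(B,q)=\#\{A:\hit_B(A)=i\}.
\]
\end{theorem*}

In the second part we turn to coefficients. Klein, Lewis and Morales conjectured that $M_r(\overline{I_w},q)\in\NN[q]$ \cite[Conj.~5.1]{KLM}, and this was disproved in \cite{LM}. We show that the conjecture becomes true when $q$ is replaced by $q-1$, and in greater generality (Theorem~\ref{thm:q-1}).

\begin{theorem*}
If $B$ has the NE property, then $M_r(\overline B,q)$, $H_r(B,q)$ and $H_r(\overline B,q)$ are polynomials in $q-1$ with nonnegative integer coefficients. In particular, this holds for $B=I_w$, for every permutation $w$ and every $r$.
\end{theorem*}

This strengthens the polynomiality theorem of \cite{LM} and answers \cite[Ques.~6.7]{LM}. For the matrix counts, positivity in $q-1$ was observed in rank one in \cite[Rmk.~3.4]{KLM}, where the question of extending it was raised.

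For positivity in $q$ itself, the $q$-hit numbers admit a complete answer (Theorem~\ref{thm:ferrers} and Corollary~\ref{cor:3412}). The statement about permutations settles \cite[Ques.~6.5]{LM}, and had been checked there for $n\le9$.

\begin{theorem*}
Let $B$ have the NE property. Then all $H_i(B,q)$ lie in $\NN[q]$ if and only if $B$ is a Ferrers board up to permuting rows and columns. All $H_i(\overline{I_w},q)$ lie in $\NN[q]$ if and only if $w$ avoids $3412$.
\end{theorem*}

Finally, it was conjectured that $M_n(\overline{I_w},q)\in\NN[q]$ whenever $w\in\Sym_n$ avoids $123$, and in particular when $w=(n-1)\,n\cdots3412$, in which case $I_w$ is a diagonal \cite[Conj.~6.9 and~6.8]{LM}. The general conjecture is false and the special case is true (Theorems~\ref{thm:counter} and~\ref{thm:diagonal}).

\begin{theorem*}
For every real $q_0$ with $1/2<q_0<1$, there is a $123$-avoiding permutation $w$, of some size $n$, with $M_n(\overline{I_w},q_0)<0$. For $q_0=2/3$ one may take $n=42$. On the other hand, if $B\subseteq[n]\times[n]$ consists of $k$ diagonal cells, then $M_n(\overline B,q)\in\NN[q]$ if and only if $n\ge2k-1$ or $n=k=2$.
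\end{theorem*}

The first assertion shows that the variable $q-1$ in the second theorem is optimal. For no real $a<1$ do all the polynomials $M_n(\overline{I_w},q)$ have nonnegative coefficients in $q-a$.

\subsection*{Outline}
Section~\ref{sec:background} fixes notation and recalls the results we quote. Section~\ref{sec:interpretation} writes the $q$-hit numbers as a sum over flags and derives their interpretation. Section~\ref{sec:chordal} stratifies the flags to prove positivity in $q-1$. Section~\ref{sec:delcon} uses deletion-contraction to decide positivity in $q$, and Section~\ref{sec:123} treats $123$-avoiding permutations. Section~\ref{sec:final} collects some remarks and the problems that remain.

\section{Background and notation}\label{sec:background}

Boards are subsets of $[m]\times[n]$, in matrix coordinates, and $m\le n$ unless we say otherwise. For $S\subseteq[n]$, let $\Fq^S\subseteq\Fq^n$ be the space of vectors supported on $S$. The \emph{rows} of a board $B$ are the sets $B_i=\{j:(i,j)\in B\}$, and we put $V_i=\Fq^{B_i}$. Thus a matrix with rows $a_1,\dots,a_m$ is supported on $B$ exactly when $a_i\in V_i$ for all $i$. A \emph{flag of length $r$} is a chain $0=U_0\subset U_1\subset\dots\subset U_r$ of subspaces of $\Fq^n$ with $\dim U_k=k$, and $\Fl_r$ is the set of these.

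We write $[k]_q=1+q+\dots+q^{k-1}$, $[k]!_q=[1]_q\cdots[k]_q$ and $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$, and $\qbin{n}{k}$ is the number of $k$-dimensional subspaces of $\Fq^n$. We will use the $q$-binomial theorem \cite[(II.3)]{GaRa},
\begin{equation}\label{eq:qbin}
\sum_{j\ge0}\frac{(a;q)_j}{(q;q)_j}x^j=\frac{(ax;q)_\infty}{(x;q)_\infty}.
\end{equation}

The \emph{$q$-hit polynomial} $P(B,q,t)=\sum_{i=0}^mH_i(B,q)t^i$ of a rectangular board is defined in \cite[Def.~3.1]{LM}. After collecting powers of $q$ and $q-1$, the definition reads
\begin{equation}\label{eq:def}
(q-1)^mP(B,q,t)=\sum_{r=0}^m\mat_r(B,q)\,\phi_r(t),\qquad
\phi_r(t)=\prod_{k=0}^{r-1}(t-q^k)\prod_{k=r}^{m-1}(q^n-q^k).
\end{equation}
The numbers $M_r$ and $H_i$ are unchanged by permuting rows and columns. We quote two identities from \cite[Thm.~3.9, Cor.~3.10]{LM}, which rest on Delsarte's MacWilliams identity \cite{Delsarte} (see also \cite{Ravagnani}). For every board,
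\begin{equation}\label{eq:recip}
H_{m-i}(\overline B,q)=q^{in-|B|}H_i(B,q),
\end{equation}
and when $m=n$,
\begin{equation}\label{eq:incl}
M_n(\overline B,q)=q^{\binom n2-|B|}\sum_{r=0}^n(-1)^r[n-r]!_q\,M_r(B,q).
\end{equation}

\subsection{Chordal boards}
A board $B$ has the \emph{NE property} if, for $i<i'$ and $j<j'$, it contains $(i,j')$ whenever it contains $(i,j)$, $(i',j)$ and $(i',j')$. Examples include Ferrers and skew Ferrers boards, suitably oriented, and the \emph{diagram}
\[
I_w=\{(i,w_j):i<j,\ w_i<w_j\}
\]
of any permutation $w\in\Sym_n$.

We also regard $B$ as a bipartite graph, whose vertices are the rows and columns and whose edges are the cells. Call $B$ \emph{chordal} if this graph has no induced cycle of length at least $6$. The following is the standard characterization of totally balanced matrices.

\begin{theorem}[\cite{AF,HKS}]\label{thm:gamma}
A board, of any dimensions, is chordal if and only if its rows and columns can be permuted so that it has the NE property.
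\end{theorem}

A column $j$ is \emph{nested} if the rows $B_i$ containing $j$ form a chain under inclusion. The first column of a board with the NE property is nested, so every chordal board with at least one column has a nested column.

\section{A combinatorial interpretation of $q$-hit numbers}\label{sec:interpretation}

In this section $B\subseteq[m]\times[n]$ is an arbitrary board and $q$ is a prime power.

\subsection{A sum over flags}

\begin{definition}
Let $U\in\Fl_m$ and put $d_i(U)=\dim(V_i\cap U_{i-1})$. We say that $U$ \emph{hits} row $i$ if $V_i\cap U_i\ne V_i\cap U_{i-1}$, and that $U$ \emph{misses} row $i$ otherwise. Let $\hit(U)$ be the number of rows that $U$ hits, and let
\[
\wt(U)=\prod_{i=1}^mq^{d_i(U)}\cdot\prod_{i\text{ missed by }U}q^{i-1}.
\]
\end{definition}

We first express the kernel $\phi_r$ of \eqref{eq:def} through flags.

\begin{lemma}\label{lem:kernel}
Let $a_1,\dots,a_m\in\Fq^n$ span a space of dimension $r$. For a flag $U\in\Fl_m$ with $a_i\in U_i$ for all $i$, set $\omega_i=q^{i-1}$ if $a_i\in U_{i-1}$, and $\omega_i=(t-q^{i-1})/(q-1)$ otherwise. Then, summing over all such flags,
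\[
(q-1)^m\sum_U\omega_1\cdots\omega_m=\phi_r(t).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Fix the line $U_1$, and suppose that the images of $a_2,\dots,a_m$ in $\Fq^n/U_1$ span a space of dimension $s$. For $i\ge2$, the weight $\omega_i$ is $q$ times the corresponding weight in the quotient, evaluated at $t/q$. By induction, the sum of $(q-1)^{m-1}\omega_2\cdots\omega_m$ over the choices of $U_2,\dots,U_m$ is therefore
\[
\psi_s=\prod_{k=1}^{s}(t-q^k)\prod_{k=s+1}^{m-1}(q^n-q^k).
\]
If $a_1\ne0$, then $U_1=\langle a_1\rangle$ and $s=r-1$, so the total is $(t-1)\psi_{r-1}=\phi_r(t)$.

If $a_1=0$, then $\omega_1=1$ and $U_1$ is arbitrary. We have $s=r-1$ for $[r]_q$ of the lines and $s=r$ for the rest, so the total is $(q^r-1)\psi_{r-1}+(q^n-q^r)\psi_r$. For $r=0$ the first term is absent and the second is $\phi_0(t)$. For $r\ge1$ we have $(q^n-q^r)\psi_r=(t-q^r)\psi_{r-1}$, and the total is again $(t-1)\psi_{r-1}$.
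\end{proof}

\begin{theorem}[Flag formula]\label{thm:flag}
For every board $B\subseteq[m]\times[n]$,
\[
P(B,q,t)=\sum_{U\in\Fl_m}\wt(U)\,t^{\hit(U)}.
\]
In particular, $H_i(B,q)\ge0$ for every $i$ and every prime power $q$.
\end{theorem}

\begin{proof}
Sum Lemma~\ref{lem:kernel} over all matrices supported on $B$ and apply \eqref{eq:def}. Exchanging the order of summation gives
\[
P(B,q,t)=\sum_{U\in\Fl_m}\ \prod_{i=1}^m\ \sum_{a_i\in V_i\cap U_i}\omega_i .
\]
If $U$ misses row $i$, the innermost sum is $q^{d_i}q^{i-1}$. If $U$ hits row $i$, there are $(q-1)q^{d_i}$ further vectors $a_i$, and the sum is $q^{d_i}q^{i-1}+q^{d_i}(t-q^{i-1})=q^{d_i}t$.
\end{proof}

\subsection{The number of hits of a matrix}

We now turn the flag formula into a partition of the full-rank matrices.

\begin{definition}\label{def:alg}
Let $A$ be an $m\times n$ matrix of rank $m$. Carry out the following step for $i=m,m-1,\dots,1$, where $a_1,\dots,a_m$ always denote the current rows.
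\begin{itemize}
\item If $a_i\in V_i$, record a hit and change nothing.
\item If $a_i\notin V_i$, then for $k=1,\dots,i-1$ in turn, replace $a_k$ by $a_k-ca_i$ if some scalar $c$ puts this vector in $V_i+\langle a_1,\dots,a_{k-1}\rangle$.
\end{itemize}
Let $\hit_B(A)$ be the number of hits recorded.
\end{definition}

In the second case, the condition $a_i\notin V_i+\langle a_1,\dots,a_{k-1}\rangle$ persists as $k$ increases. Indeed, a replaced row does not enlarge this space, and for a row that is not replaced the claim follows from the exchange property. So $c$ is unique when it exists. On the matrix of a placement of $m$ rooks, $c$ is always $0$, and $\hit_B$ is the number of rooks in $B$.

\begin{theorem}\label{thm:partition}
For every board $B\subseteq[m]\times[n]$ and every $j$, the number of $m\times n$ matrices $A$ of rank $m$ over $\Fq$ with $\hit_B(A)=j$ is $(q-1)^mH_j(B,q)$.
\end{theorem}

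\begin{proof}
For a matrix of rank $m$, write $U_i=\langle a_1,\dots,a_i\rangle$. Call row $i$ \emph{reduced} if either $a_i\in V_i$ or $a_i\notin V_i+U_{i-1}$. In the first case the flag $U$ hits row $i$, and in the second it misses row $i$. Step $i$ makes row $i$ reduced, and the later steps change neither $a_i$ nor $U_{i-1}$. So the output has all rows reduced, and $\hit_B(A)=\hit(U)$ for the flag $U$ of the output.

Consider the preimages under step $i$ of a matrix whose $i$th row is reduced. If $a_i\in V_i$, there is just one. Otherwise, let $K$ be the set of $k<i$ with $a_k\in V_i+U_{k-1}$, so that $|K|=\dim(V_i\cap U_{i-1})$. In any preimage, $K$ is exactly the set of rows that step $i$ replaces. Conversely, if arbitrary multiples of $a_i$ are added to the rows in $K$, then step $i$ removes them. It leaves the other rows alone, because $a_i\notin V_i+U_{i-1}$. Hence there are $q^{|K|}$ preimages.

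Undoing the steps $1,\dots,i-1$ does not affect $a_i$ or $U_{i-1}$. So a matrix with all rows reduced and with flag $U$ is the output of exactly $\prod_{i\text{ missed}}q^{d_i(U)}$ inputs.

It remains to count these outputs for a given $U$. If $U$ hits row $i$, then $a_i$ is any of the $(q-1)q^{d_i(U)}$ vectors in $(V_i\cap U_i)\setminus U_{i-1}$. If $U$ misses row $i$, then $a_i$ is any of the $(q-1)q^{i-1}$ vectors in $U_i\setminus U_{i-1}$. Altogether, $(q-1)^m\wt(U)$ inputs lead to the flag $U$, and Theorem~\ref{thm:flag} finishes the proof.
\end{proof}

\begin{example}\label{ex:2x2}
Let $B=\{(1,1),(2,2)\}$ and let $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be invertible. If $c\ne0$, then step $2$ clears the entry $a$, and there are no hits. If $c=0$, there are two hits when $b=0$ and one when $b\ne0$. Dividing the three counts by $(q-1)^2$ gives $P(B,q,t)=q^2+(q-1)t+t^2$, in agreement with \cite[Ex.~3.2]{LM}.
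\end{example}

\section{Chordal boards and their complements}\label{sec:chordal}

The weight of a flag depends only on the dimensions of its intersections with the spaces $V_i$. We show that for a chordal board these dimensions cut the set of flags into pieces of size $q^\alpha(q-1)^\beta$. The model for this is Deodhar's decomposition \cite{Deodhar}, but the argument needs only linear algebra.

\subsection{A stratification of flags}

Let $B$ have the NE property. Let $\cS$ be the family of all sets $B_i\cap\{j,\dots,n\}$ and $\{j,\dots,n\}$, together with $\varnothing$, and let $\overline\cS$ be the family of their complements in $[n]$. The NE property gives the following.
\begin{itemize}
\item[$(*)$] For each $j$, the sets $S\setminus\{j\}$ with $S\in\cS$ and $\min S=j$ belong to $\cS$ and form a chain.
\end{itemize}
For $\cT\in\{\cS,\overline\cS\}$, the \emph{$\cT$-type} of a flag $U\in\Fl_r$ is the array of numbers $\dim(U_k\cap\Fq^T)$, for $k\le r$ and $T\in\cT$.

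\begin{proposition}\label{prop:strata}
Let $\cT\in\{\cS,\overline\cS\}$ and $0\le r\le n$. The number of flags in $\Fl_r$ of a given $\cT$-type is a polynomial in $q-1$ with nonnegative integer coefficients. For $r=n$, this polynomial is either $0$ or $q^\alpha(q-1)^\beta$ with $\alpha,\beta\in\NN$.
\end{proposition}

\begin{proof}
The \emph{pivot} of a nonzero vector is the position of its first nonzero coordinate. For a subspace $Y$, let $\piv Y$ be the set of pivots of its nonzero vectors. Given an $n\times n$ matrix with columns $y_1,\dots,y_n$, put $Y_S=\langle y_j:j\in S\rangle$. We first count the matrices for which $\piv Y_S$ is prescribed for every $S\in\cS$.

Choose the columns from right to left, and suppose that $y_{j+1},\dots,y_n$ meet all the conditions that involve only them. By $(*)$, the new conditions concern spaces $Y_{S_s}+\langle y_j\rangle$, where $Y_{S_1}\subseteq\dots\subseteq Y_{S_p}$ are already chosen and have prescribed pivot sets. For each $k\in[n]$ pick a vector $b_k$ with pivot $k$, taking it from the first $Y_{S_s}$ that contains such a vector, if any does. The $b_k$ form a basis, and $Y_{S_s}=\langle b_k:k\in\piv Y_{S_s}\rangle$ for every $s$.

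Write $y_j=\sum_kc_kb_k$. The pivots of $Y_{S_s}+\langle y_j\rangle$ are those of $Y_{S_s}$, together with the least $k\notin\piv Y_{S_s}$ such that $c_k\ne0$, if there is one. So the new conditions are either contradictory, or they require certain $c_k$ to be zero and certain others to be nonzero. Which of these happens, and for which $k$, depends only on the prescribed pivot sets. Hence the number of matrices is $0$ for all $q$, or it is $q^\alpha(q-1)^\beta$ with exponents independent of $q$.

Now prescribe $\piv Y_{[n]}=[n]$, so that the matrix is invertible, and let $U_k$ be the span of its first $k$ rows. Computing the rank of the submatrix in rows $[k]$ and columns $S$ in two ways gives
\[
|\piv Y_S\cap[k]|=k-\dim\bigl(U_k\cap\Fq^{[n]\setminus S}\bigr).
\]
Thus the pivot sets and the $\overline\cS$-type of $U$ determine each other. Each flag comes from $q^{\binom n2}(q-1)^n$ matrices. So the number of flags in $\Fl_n$ of a given $\overline\cS$-type is $0$ or has the form $q^\alpha(q-1)^\beta$ with $\alpha,\beta\in\ZZ$. This number is an integer at $q=2$ and at $q=3$, so $\alpha,\beta\ge0$. The same holds for $\cS$-types, because the bijection $(U_k)\mapsto(U_{n-k}^\perp)$ exchanges the two kinds of type:
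\[
\dim\bigl(U_{n-k}^\perp\cap\Fq^S\bigr)=k+|S|-n+\dim\bigl(U_{n-k}\cap\Fq^{[n]\setminus S}\bigr).
\]

Finally, let $r<n$. The family $\cT$ contains a maximal chain of subsets of $[n]$; let $E_0\subset\dots\subset E_n$ be the corresponding coordinate subspaces. A flag of length $r$ has a unique extension to $\Fl_n$ in which every $U_k$ with $k>r$ equals $U_r+E_j$ for some $j$. The equation $U_k=U_r+E_j$ says that $\dim(U_k\cap E_j)=j$ and $\dim(U_r\cap E_j)=r+j-k$, which is a condition on the $\cT$-type. So the flags of length $r$ of a given type are in bijection with the flags of length $n$ whose types lie in a certain set, independent of $q$.
\end{proof}

\subsection{Positivity in $q-1$}

\begin{theorem}\label{thm:q-1}
Let $B\subseteq[m]\times[n]$ be a chordal board or the complement of one. Then for every $r$, both $H_r(B,q)$ and $M_r(B,q)$ belong to $\NN[q-1]$.
\end{theorem}

\begin{proof}
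By Theorem~\ref{thm:gamma}, we may assume that all rows $B_i$ belong to a family $\cT$ as in Proposition~\ref{prop:strata}. For $U\in\Fl_m$, both $\hit(U)$ and the exponent of $q$ in $\wt(U)$ depend only on the $\cT$-type of $U$. Grouping the terms of Theorem~\ref{thm:flag} by type proves the claim for $H_r$.

Now take a matrix of rank $r$ supported on $B$. Let $i_1<\dots<i_r$ index the rows that are not in the span of the rows above them, and put $U_s=\langle a_{i_1},\dots,a_{i_s}\rangle$. Counting the matrices with given $U$ and $i_1,\dots,i_r$ one row at a time, we obtain
\[
M_r(B,q)=\sum_{U\in\Fl_r}\ \sum_{i_1<\dots<i_r}\ \prod_{i=1}^mq^{\dim(V_i\cap U_{k(i)})},\qquad k(i)=\#\{s:i_s<i\}.
\]
Here the inner sum is restricted by the condition $V_{i_s}\cap U_s\ne V_{i_s}\cap U_{s-1}$ for all $s$. It is an element of $\NN[q]$ that depends only on the $\cT$-type of $U$, so Proposition~\ref{prop:strata} applies again.
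\end{proof}

\begin{corollary}
For every $w\in\Sym_n$ and every $r$, the polynomials $M_r(\overline{I_w},x+1)$ and $H_r(\overline{I_w},x+1)$ belong to $\NN[x]$.
\end{corollary}

\section{Deletion-contraction and positivity in $q$}\label{sec:delcon}

Call two cells $(u,v)$ and $(u',v')$ of $B$ \emph{far} from each other if neither $(u,v')$ nor $(u',v)$ is in $B$. A board has no pair of far cells exactly when its rows form a chain, that is, when it is a Ferrers board up to permuting rows and columns. The goal of this section is the following theorem.

\begin{theorem}\label{thm:ferrers}
For a chordal board $B\subseteq[m]\times[n]$, the following are equivalent:
\begin{enumerate}
\item[(a)] $B$ is a Ferrers board up to permuting rows and columns;
\item[(b)] $H_i(B,q)\in\NN[q]$ for all $i$;
\item[(c)] $H_i(\overline B,q)\in\NN[q]$ for all $i$.
\end{enumerate}
If they fail, then the lowest-degree coefficient of some $H_i(B,q)$ is negative.
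\end{theorem}

\subsection{Bisimplicial cells}

For a cell $\square=(u,v)\in B$, let $R$ be the set of rows containing $v$, and let $C=B_u$. The cell is \emph{bisimplicial} \cite{GG} if $R\times C\subseteq B$. Let $h(\square)=|R|+|C|-2$ be the number of other cells in its row and column. As in \cite{Dworkin,LM}, $B\setminus\square$ is obtained by removing the cell, and $B/\square\subseteq[m-1]\times[n-1]$ by removing its row and column. Every nonempty chordal board has a bisimplicial cell: arrange it to have the NE property, and take the lowest cell of the first nonempty column.

A set of vertices \emph{separates} $B$ if its removal leaves at least two components that contain edges. Let $\kappa(B)$ be the least size of a separating set. Thus $\kappa(B)=\infty$ exactly when $B$ has no pair of far cells. Parts (i) and (ii) of the next lemma are variants of known facts \cite{GG,AF}, and we include proofs.

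\begin{lemma}\label{lem:structure}
Let $\square$ be a bisimplicial cell of a chordal board $B$.
\begin{enumerate}
\item[(i)] The boards $B\setminus\square$ and $B/\square$ are chordal.
\item[(ii)] If some cell is far from $\square$, then some bisimplicial cell is far from $\square$.
\item[(iii)] We have $\kappa(B\setminus\square)\ge\kappa(B)$ and $\kappa(B/\square)\ge\kappa(B)-1$. If some cell is far from $\square$, then $h(\square)\ge\kappa(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph $B/\square$ is an induced subgraph of $B$. An induced cycle of length at least $6$ in $B\setminus\square$ would have to pass through both $u$ and $v$. Their four neighbors on the cycle would then form a $4$-cycle, which is impossible.

(ii) We claim that if a row $B_u$ of a chordal board is not full, then some nested column lies outside it. We use induction on the number of columns. Full rows do not affect whether a column is nested, so we may discard them, and we may then assume that $B_u$ is a maximal row. Take a nested column $j$. If $j\notin B_u$, we are done. Otherwise every row containing $j$ is a subset of $B_u$. By induction, the board without column $j$ has a nested column $j'\notin B_u$. No row contains both $j$ and $j'$, so $j'$ is nested in the original board as well.

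Now delete from $B$ the columns outside $B_u$ that contain no cell far from $\square$. By the claim, the remaining board has a nested column $v'\notin B_u$. Let $u'$ index the smallest of its rows containing $v'$, so that $(u',v')$ is bisimplicial in that board. Some row contains $v'$ and not $v$, so row $u'$ does not contain $v$, and $(u',v')$ is far from $\square$. Row $u'$ has no cells in the deleted columns, as these would be far from $\square$. Hence $(u',v')$ is bisimplicial in $B$.

(iii) Put $R^-=R\setminus\{u\}$ and $C^-=C\setminus\{v\}$. Suppose $S$ separates $B\setminus\square$ but not $B$. Then $u$ and $v$ lie in different components of $(B\setminus\square)-S$, and each has a neighbor there. These neighbors are adjacent, a contradiction.

Next suppose $S$ separates $B/\square$. If $R^-\subseteq S$, then $S\cup\{u\}$ separates $B$, and if $C^-\subseteq S$, then $S\cup\{v\}$ does. Otherwise $(R^-\cup C^-)\setminus S$ lies in a single component, and $S$ itself separates $B$.

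Finally, $R^-\cup C^-$ separates $\square$ from any cell far from it.
\end{proof}

\subsection{A generating function for subspaces}

For a board $B$ with $n$ columns and any number of rows, define
\[
\Sigma_N(B)=\sum_{\substack{U\subseteq\Fq^n\\ \dim U=N}}q^{\sum_i\dim(U\cap V_i)}
\qquad\text{and}\qquad
\chi_B(y)=\sum_{N=0}^nq^{\binom N2}\Sigma_N(B)\,y^N .
\]
The sum $\Sigma_N(B)$ counts pairs $(A,U)$ in which $A$ is supported on $B$ and has its rows in $U$. Hence
\begin{equation}\label{eq:sigma}
\Sigma_N(B)=\sum_r\mat_r(B,q)\qbin{n-r}{N-r}=\qbin{n}{N}\frac{P(B,q,q^N)}{P(B,q,1)}.
\end{equation}
The second equality, which is for $m\le n$, follows from \eqref{eq:def} and the identity $\phi_r(q^N)/\phi_0=\qbin{n-r}{N-r}\big/\qbin{n}{N}$. For chordal $B$ we thus have $\chi_B\in\ZZ[q,y]$, with $\chi_B(0)=1$.

\begin{lemma}\label{lem:delcon}
Let $\square$ be a bisimplicial cell of $B$, and let $h=h(\square)$. Then
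\begin{equation}\label{eq:delcon}
\chi_B(y)=\chi_{B\setminus\square}(y)+(q-1)q^hy\,\chi_{B/\square}(qy).
\end{equation}
If no cell is far from $\square$, then $\chi_{B\setminus\square}(y)=(1+q^hy)\chi_{B/\square}(qy)$. The empty board with $n$ columns has $\chi(y)=\prod_{k=0}^{n-1}(1+q^ky)$.
\end{lemma}

\begin{proof}
If the entry of a matrix at $\square$ is nonzero, we may use it to clear its row and column without leaving $B$. As in \cite[Cor.~5.2]{LM}, this gives
\[
\mat_r(B,q)=\mat_r(B\setminus\square,q)+(q-1)q^h\,\mat_{r-1}(B/\square,q),
\]
and \eqref{eq:delcon} follows from \eqref{eq:sigma}.

Next, let $R$ and $C$ be any sets of rows and columns such that $B$ contains $R\times C$ and is disjoint from $\overline R\times\overline C$. Let $B'$ and $B''$ be the restrictions of $B$ to $\overline R\times C$ and $R\times\overline C$. We claim that
\begin{equation}\label{eq:product}
\chi_B(y)=\chi_{B'}(q^{|R|}y)\,\chi_{B''}(q^{|C|}y).
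\end{equation}
Put $W=\Fq^C$. Given subspaces $U'\subseteq W$ and $U''\subseteq\Fq^n/W$ of dimensions $s$ and $N-s$, there are $q^{(|C|-s)(N-s)}$ subspaces $U$ with $U\cap W=U'$ and $(U+W)/W=U''$. For these, $\dim(U\cap V_i)$ equals $\dim(U'\cap V_i)$ when $i\notin R$, and equals $s+\dim(U''\cap V_i/W)$ when $i\in R$. The claim now follows from $\binom N2=\binom s2+\binom{N-s}2+s(N-s)$.

Taking $R=\varnothing$ shows that appending an empty column to a board with $n$ columns multiplies $\chi$ by $1+q^ny$. This gives the formula for the empty board.

Finally, suppose no cell is far from $\square=(u,v)$. Apply \eqref{eq:product} to $B$ with the sets $R,C$ attached to $\square$, and to $B/\square$ with $R\setminus\{u\}$ and $C\setminus\{v\}$. The pieces differ only by the empty column $v$ of $B'$ and the empty row $u$ of $B''$. Therefore $\chi_B(y)=(1+q^{h+1}y)\chi_{B/\square}(qy)$. Combining this with \eqref{eq:delcon} completes the proof.
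\end{proof}

\subsection{Lowest-order terms}

For a bisimplicial cell $\square$ of a chordal board $B$, with $h=h(\square)$, define
\[
g_{B,\square}(y)=\frac{(1+q^hy)\,\chi_{B/\square}(qy)}{\chi_{B\setminus\square}(y)}
\qquad\text{and}\qquad
\rho_{B,\square}(y)=\frac{\chi_B(y)}{\chi_{B\setminus\square}(y)}.
\]
Both are power series in $y$ with constant term $1$. By \eqref{eq:delcon},
\begin{equation}\label{eq:rho}
\rho_{B,\square}(y)=1+(q-1)\frac{q^hy}{1+q^hy}\,g_{B,\square}(y).
\end{equation}

Given an integer $e$, put $z=q^ey$ and $\Lambda_e=\ZZ[q][[z]]$. For $f\in\Lambda_e$, let $\bar f\in\ZZ[[z]]$ be the result of setting $q=0$ while keeping $z$ fixed. If $g_{B,\square}\in\Lambda_e$ and $h\ge e$, then \eqref{eq:rho} shows that $\rho_{B,\square}\in\Lambda_e$, with
\begin{equation}\label{eq:rhobar}
\bar\rho_{B,\square}=1\quad\text{if }h>e,
\qquad
\bar\rho_{B,\square}=\frac{1-z(\bar g_{B,\square}-1)}{1+z}\quad\text{if }h=e.
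\end{equation}
The next proof is an induction on ratios, of the kind used for independence polynomials in \cite{SS}.

\begin{lemma}\label{lem:ratio}
Let $B$ be chordal with $\kappa(B)\ge e$, and let $\square\in B$ be bisimplicial. Then $g_{B,\square}\in\Lambda_e$ and $\bar g_{B,\square}\in\NN[[z]]$. If some cell is far from $\square$ and $h(\square)=e$, then $\bar g_{B,\square}\ne1$.
\end{lemma}

\begin{proof}
We use induction on $|B|$, for all $e$ at once. If no cell is far from $\square$, then $g_{B,\square}=1$ by Lemma~\ref{lem:delcon}. Otherwise, Lemma~\ref{lem:structure} provides a bisimplicial cell $\square'$ far from $\square$, and $h'=h(\square')\ge e$. Deleting or contracting one of the two cells leaves the other bisimplicial, with the same value of $h$. Directly from the definitions,
\[
g_{B,\square}(y)=g_{B\setminus\square',\,\square}(y)\cdot\rho_{B/\square,\,\square'}(qy)\cdot\rho_{B\setminus\square,\,\square'}(y)^{-1}.
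\]
We treat the three factors using Lemma~\ref{lem:structure} and the inductive hypothesis.

The first factor lies in $\Lambda_e$ and reduces to a series with nonnegative coefficients. For the second, $\kappa(B/\square)\ge e-1$ gives $g_{B/\square,\square'}(y)\in\Lambda_{e-1}$, and hence $g_{B/\square,\square'}(qy)\in\Lambda_e$. Since $q^{h'+1}y$ reduces to $0$, equation \eqref{eq:rho} shows that the second factor lies in $\Lambda_e$ and reduces to $1$. By \eqref{eq:rhobar}, the third factor lies in $\Lambda_e$, and it reduces to $1$ if $h'>e$, and to
\[
\frac{1+z}{1-z(\bar g_{B\setminus\square,\,\square'}-1)}\in1+z+z\,\NN[[z]]
\]
if $h'=e$. This proves the first assertion.

Suppose now that $h(\square)=e$. If $B\setminus\square'$ still has a cell far from $\square$, then the first factor does not reduce to $1$, by induction. If it has none, then every other cell in the row of $\square'$ lies in a column of $C\setminus\{v\}$, and every other cell in its column lies in a row of $R\setminus\{u\}$. So $h'\le h(\square)$, which forces $h'=e$, and the third factor does not reduce to $1$. In both cases $\bar g_{B,\square}\ne1$, because all three reductions have constant term $1$ and nonnegative coefficients.
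\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ferrers}]
Conditions (b) and (c) are equivalent by \eqref{eq:recip}. That (a) implies (b) goes back to \cite{GR}. It also follows from Theorem~\ref{thm:flag}: when the $V_i$ belong to a single flag, $\wt$ and $\hit$ are constant on Schubert cells, whose sizes are powers of $q$.

Suppose that (a) fails, so that $e=\kappa(B)$ is finite, and put $z=q^ey$. Delete bisimplicial cells one at a time until the board is empty. Every board along the way is chordal and has $\kappa\ge e$. Then $\chi_B$ is the product of $\prod_{k=0}^{n-1}(1+q^ky)$ and one ratio $\rho$ for each step. By Lemmas~\ref{lem:structure}--\ref{lem:ratio} and \eqref{eq:rhobar}, each step is of one of three kinds.
\begin{enumerate}
\item No cell is far from the deleted one. Then $\rho=(1+q^{h+1}y)/(1+q^hy)$.
\item Some cell is far from it and $h>e$. Then $\bar\rho=1$.
\item Some cell is far from it and $h=e$. Then $\bar\rho=(1-\gamma)/(1+z)$ for some nonzero $\gamma\in z\,\NN[[z]]$.
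\end{enumerate}
The third kind occurs. Indeed, the empty board has $\kappa=\infty$, so there is a step at which a set $S$ of size $e$ stops being separating. Just before that step, the deleted cell forms a component by itself once $S$ is removed. So $h\le e$, and any cell in another component is far from it.

For a nonzero rational function $f$ of $q$ and $z$, let $\init f\in\mathbb{Q}(z)$ be the coefficient of the lowest power of $q$ in its Laurent expansion. This operation is multiplicative, and $\init f=\bar f$ when $f\in\Lambda_e$ has constant term $1$. Each of the $\init(1+q^ky)$ is $z$, $1+z$ or $1$. Therefore
\[
\init\chi_B=z^a(1+z)^b\prod_s(1-\gamma_s)
\]
for some integers $a,b$, where the product is over the steps of the third kind.

The rational function $\prod_s(1-\gamma_s)^{-1}$ has nonnegative integer Taylor coefficients, infinitely many of them nonzero. So its radius of convergence is positive and finite. By Pringsheim's theorem \cite[Thm.~IV.6]{FS}, the radius of convergence of a series with nonnegative coefficients is a singularity, which here must be a pole. It follows that the nonzero polynomial $\init\chi_B$ has a positive real root, and so it has a negative coefficient.

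That coefficient is the lowest-degree coefficient of some $\Sigma_N(B)$. Since $P(B,q,1)=q^{\binom m2}[n]!_q/[n-m]!_q$, equation \eqref{eq:sigma} shows that the lowest-degree coefficient of $\sum_iH_i(B,q)q^{Ni}$ is negative. Hence the same is true of some $H_i(B,q)$.
\end{proof}

\begin{corollary}\label{cor:3412}
All the polynomials $H_i(\overline{I_w},q)$ lie in $\NN[q]$ if and only if $w$ avoids the pattern $3412$.
\end{corollary}

\begin{proof}
Let $(a,w_b)$ and $(c,w_d)$ be cells of $I_w$ with $a<c$. They are far from each other exactly when $w_d<w_a$ and $b<c$. This says that $a<b<c<d$ and $w_c<w_d<w_a<w_b$.
\end{proof}

\section{Diagrams of $123$-avoiding permutations}\label{sec:123}

Let $B\subseteq[n]\times[n]$ be chordal, and put $\mu_B(x)=\sum_r\mat_r(B,q)x^r$. All the counts are polynomials, so we may take $q$ to be real with $0<q<1$. The case $a=0$ of \eqref{eq:qbin} gives $(q;q)_N=(q;q)_\infty\sum_jq^{j(N+1)}/(q;q)_j$. Substituting this into \eqref{eq:incl}, we get
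\begin{equation}\label{eq:series}
M_n(\overline B,q)=q^{\binom n2-|B|}\,\frac{(q;q)_\infty}{(1-q)^n}\sum_{j\ge0}\frac{q^{j(n+1)}}{(q;q)_j}\,\mu_B(q^{-j}).
\end{equation}

\subsection{Failure of positivity}

Let $w_{c,\ell}\in\Sym_{2c\ell}$ be obtained from $(2\ell-1)(2\ell)\cdots3412$ by expanding each entry into a decreasing run of $c$ consecutive values. For example,
\[
w_{7,3}=(35,\dots,29,\ 42,\dots,36,\ 21,\dots,15,\ 28,\dots,22,\ 7,\dots,1,\ 14,\dots,8).
\]
This permutation is a union of two decreasing subsequences, so it avoids $123$. Its diagram consists of $\ell$ squares of size $c\times c$, in disjoint sets of rows and columns.

\begin{theorem}\label{thm:counter}
For every real $q$ with $1/2<q<1$, there are $c$ and $\ell$ such that $M_n(\overline{I_w},q)<0$ for $w=w_{c,\ell}$ and $n=2c\ell$. For $q=2/3$ this holds with $w=w_{7,3}$. In particular, $M_{42}(\overline{I_{w_{7,3}}},q)\notin\NN[q]$.
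\end{theorem}

\begin{proof}
Let $\mu$ be the polynomial $\mu_B$ of a full $c\times c$ board, so that $\mu_{I_w}=\mu^\ell$. Put $O_j=q^{2cj-c^2}\mu(q^{-j})$. By \eqref{eq:series}, $M_n(\overline{I_w},q)$ has the same sign as
\[
\Theta=\sum_{j\ge0}\frac{q^j}{(q;q)_j}\,O_j^{\,\ell}.
\]
At prime powers, $q^{cj}\mu(q^{-j})$ counts pairs $(A,X)$ of matrices of sizes $c\times c$ and $c\times j$ with $AX=0$. Sorting them by the rank $s$ of $X$, and writing $u=q^c$, gives the identity
\[
O_j=\sum_{s=0}^j\qbin{j}{s}u^{j-s}\prod_{i=0}^{s-1}(u-q^i),
\]
which then holds for all $q \neq 0$. By \eqref{eq:qbin}, the series $G(x)=\sum_jO_jx^j/(q;q)_j$ equals $(x;q)_\infty/(ux;q)_\infty^2$. So $(1-ux)^2G(x)=(1-x)G(qx)$, that is, $O_0=1$, $O_1=2u-1$, and
\begin{equation}\label{eq:Orec}
O_j=(2u-q^{j-1})\,O_{j-1}-u^2(1-q^{j-1})\,O_{j-2}\qquad(j\ge2).
\end{equation}

Fix $q$ with $1/2<q<1$, and let $\theta=(1+q)/2$. For large $c$ we have $q+2u+u^2\le\theta$, and then \eqref{eq:Orec} gives $|O_j|\le\theta$ for all $j\ge2$. Since $\sum_jq^j/(q;q)_j=1/(q;q)_\infty$, it follows for odd $\ell$ that
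\[
\Theta\le1-\frac{q}{1-q}(1-2u)^\ell+\frac{\theta^\ell}{(q;q)_\infty}.
\]
As $q/(1-q)>1$, this is negative if we first take $\ell$ large and odd, and then take $c$ large.

Now let $q=2/3$, $c=7$ and $\ell=3$, so that $u=128/2187$. From \eqref{eq:Orec},
\[
O_1=-0.8829\ldots,\qquad O_2=0.4841\ldots,\qquad O_3=-0.1568\ldots.
\]
For $j\ge4$ we have $|2u-q^{j-1}|<0.18$ and $u^2<0.004$, so by induction $|O_j|<0.18\cdot0.16+0.004\cdot0.49<0.04$. Also
\[
(q;q)_\infty\ge(q;q)_3\Bigl(1-\sum_{i\ge4}q^i\Bigr)=\frac{95}{729}\cdot\frac{11}{27}>\frac1{20}.
\]
Dropping the negative term $j=3$, we conclude that
\[
\Theta<1-2\,(0.88)^3+\tfrac{12}{5}\,(0.49)^3+20\,(0.04)^3<-0.07.\qedhere
\]
\end{proof}

\subsection{Diagonal boards}

If $B\subseteq[n]\times[n]$ consists of $k$ diagonal cells, then by \eqref{eq:incl},
\[
M_n(\overline B,q)=q^{\binom n2-k}D_{n,k},\qquad\text{where}\quad D_{n,k}=\sum_{i=0}^k(-1)^i\binom ki[n-i]!_q .
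\]
The case $n=2k$ corresponds to the permutation $w_{1,k}$ and is the subject of \cite[Conj.~6.8]{LM}.

\begin{theorem}\label{thm:diagonal}
For $1\le k\le n$, we have $D_{n,k}\in\NN[q]$ if and only if $n\ge2k-1$ or $n=k=2$.
\end{theorem}

\begin{proof}
Write $f\preceq g$ when $g-f\in\NN[q]$, and put $N=n-k$. Let $L$ be the $\ZZ[q]$-linear map on polynomials in $z$ given by $L(z^i)=[i]!_q$, so that $D_{n,k}=L(z^N(z-1)^k)$. Checking on monomials shows that
\[
L\bigl((z-1)f(z)\bigr)=q\,L\bigl(zf(z)\bigr)-q\,L\bigl(f(qz)\bigr)
\]
for every polynomial $f$. Applying this $k$ times gives
\begin{equation}\label{eq:telescope}
D_{n,k}=q^k[n]!_q-\sum_{i=0}^{k-1}q^{N+2i+1}\,L\bigl(z^{N+i}(qz-1)^{k-1-i}\bigr).
\end{equation}

We claim that for all $a,s\ge0$,
\begin{equation}\label{eq:bound}
L\bigl(z^a(qz-1)^s\bigr)\preceq L\bigl(z^a(qz+1)^s\bigr)\preceq\frac{[a+s+1]!_q}{[a+1]_q}.
\end{equation}
The first inequality is clear, and the second is an equality for $s=0$. For $s\ge1$, induction on $s$ bounds the middle term by
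\[
\frac{[a+s]!_q}{[a+1]_q}+q\,\frac{[a+s+1]!_q}{[a+2]_q}
\preceq\frac{[a+s+1]!_q}{[a+1]_q[a+2]_q}\bigl(1+q[a+1]_q\bigr)=\frac{[a+s+1]!_q}{[a+1]_q}.
\]
Here we used $[a+2]_q\cdots[a+s]_q\preceq[a+3]_q\cdots[a+s+1]_q$.

Suppose that $n\ge2k-1$, that is, $N+1\ge k$. By \eqref{eq:bound} and the inequality $q^i[N+1]_q\preceq[N+1+i]_q$, the sum in \eqref{eq:telescope} is bounded coefficientwise by
\[
\sum_{i=0}^{k-1}q^{N+2i+1}\frac{[n]!_q}{[N+1+i]_q}
\preceq\sum_{i=0}^{k-1}q^{N+i+1}\frac{[n]!_q}{[N+1]_q}
=q^k\cdot q^{N+1-k}[k]_q\,\frac{[n]!_q}{[N+1]_q}\preceq q^k[n]!_q .
\]
Hence $D_{n,k}\in\NN[q]$.

Suppose instead that $k\ge N+2$. Since $\mu_B(x)=(1+(q-1)x)^k$, equation \eqref{eq:series} gives
\[
D_{n,k}=\frac{(q;q)_\infty}{(1-q)^n}\sum_{j\ge0}\frac{q^{j(N+1)}}{(q;q)_j}\,(q^j+q-1)^k .
\]
The coefficient of $q^{N+1}$ is $(-1)^k$, which settles the case of odd $k$. For even $k$, the coefficient of $q^{N+2}$ is $\delta_{k,N+2}+(N-k)+\delta_{N,0}$, the three summands coming from $j=0,1,2$. This is negative unless $N=0$ and $k=2$, and $D_{2,2}=q$.
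\end{proof}

\section{Remarks and open problems}\label{sec:final}

\subsection{Reciprocity}
For square boards, the flag formula gives a bijective proof of \eqref{eq:recip}. Let $B^*$ be $\overline B$ with its rows in reverse order, and let $U^*_k=U_{n-k}^\perp$. Then $U$ hits row $i$ of $B$ exactly when $U^*$ misses row $n+1-i$ of $B^*$. We have $\dim(V_i^\perp\cap U_i^\perp)=n-|B_i|-i+\dim(V_i\cap U_i)$, and summing over $i$ gives $\wt(U^*)=q^{n\hit(U)-|B|}\wt(U)$. So reciprocity holds one flag at a time.

\subsection{Other boards}
Theorem~\ref{thm:q-1} cannot hold for all boards, since Stembridge's example \cite{Stembridge} is not a polynomial. We do not know whether this is the only obstruction.

\begin{question}
If $M_r(B,q)$ or $H_r(B,q)$ is a polynomial in $q$, must it belong to $\NN[q-1]$?
\end{question}

\subsection{Positivity of matrix counts}
Corollary~\ref{cor:3412} concerns the $q$-hit numbers taken together. We have not solved the problem, raised in \cite{LM}, of describing the permutations $w$ for which a single count $M_r(\overline{I_w},q)$ lies in $\NN[q]$. Nor have we tried to minimize the example in Theorem~\ref{thm:counter}. By the computations reported in \cite{LM}, the smallest $123$-avoiding counterexample in full rank has size between $15$ and $42$.

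\begin{thebibliography}{LLM{\textsuperscript{+}}11}

\bibitem[AF84]{AF} R.~P. Anstee and M.~Farber, Characterizations of totally balanced matrices, \emph{J. Algorithms} 5 (1984), 215--230.

\bibitem[CS]{CS} J.~Chen and J.~Selover, Positivity properties of $q$-hit numbers in the finite general linear group. Presented in part at the MIT PRIMES Conference, October 2022.

\bibitem[Del78]{Delsarte} P.~Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem[Deo85]{Deodhar} V.~V. Deodhar, On some geometric aspects of Bruhat orderings.~I, \emph{Invent. Math.} 79 (1985), 499--511.

\bibitem[Dwo98]{Dworkin} M.~Dworkin, An interpretation for Garsia and Remmel's $q$-hit numbers, \emph{J. Combin. Theory Ser. A} 81 (1998), 149--175.

\bibitem[FS09]{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

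\bibitem[GG78]{GG} M.~C. Golumbic and C.~F. Goss, Perfect elimination and chordal bipartite graphs, \emph{J. Graph Theory} 2 (1978), 155--163.

\bibitem[GR86]{GR} A.~M. Garsia and J.~B. Remmel, $Q$-counting rook configurations and a formula of Frobenius, \emph{J. Combin. Theory Ser. A} 41 (1986), 246--275.

\bibitem[GR04]{GaRa} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem[Hag98]{Haglund} J.~Haglund, $q$-rook polynomials and matrices over finite fields, \emph{Adv. in Appl. Math.} 20 (1998), 450--487.

\bibitem[HKS85]{HKS} A.~J. Hoffman, A.~W.~J. Kolen and M.~Sakarovitch, Totally-balanced and greedy matrices, \emph{SIAM J. Algebraic Discrete Methods} 6 (1985), 721--730.

\bibitem[KLM14]{KLM} A.~J. Klein, J.~B. Lewis and A.~H. Morales, Counting matrices over finite fields with support on skew Young diagrams and complements of Rothe diagrams, \emph{J. Algebraic Combin.} 39 (2014), 429--456.

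\bibitem[KR46]{KR} I.~Kaplansky and J.~Riordan, The problem of the rooks and its applications, \emph{Duke Math. J.} 13 (1946), 259--268.

\bibitem[LLM{\textsuperscript{+}}11]{LLMPSZ} J.~B. Lewis, R.~I. Liu, A.~H. Morales, G.~Panova, S.~V Sam and Y.~X. Zhang, Matrices with restricted entries and $q$-analogues of permutations, \emph{J. Comb.} 2 (2011), 355--395.

\bibitem[LM20]{LM} J.~B. Lewis and A.~H. Morales, Rook theory of the finite general linear group, \emph{Exp. Math.} 29 (2020), 328--346. Statement numbers refer to arXiv:1707.08192.

\bibitem[Rav16]{Ravagnani} A.~Ravagnani, Rank-metric codes and their duality theory, \emph{Des. Codes Cryptogr.} 80 (2016), 197--216.

\bibitem[SS05]{SS} A.~D. Scott and A.~D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, \emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem[Ste98]{Stembridge} J.~R. Stembridge, Counting points on varieties over finite fields related to a conjecture of Kontsevich, \emph{Ann. Comb.} 2 (1998), 365--385.

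\end{thebibliography}

\end{document}
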